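# A short proof of Poisson splitting by factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holroyd, Lyons and Soo proved that a homogeneous Poisson process on $\mathbb R^d$ can be divided into two Poisson processes of prescribed intensities by a deterministic rule that commutes with all isometries. We give a short, self-contained proof. The main step is to exchange the two colors of an independent coloring on three equally likely local patterns. The resulting map is explicit and strongly finitary.

## 1. Introduction

Write $\mathbb M$ for the space of locally finite subsets of $\mathbb R^d$ (equivalently, simple point measures), with the $\sigma$-field generated by the numbers of points in Borel sets. A measurable map $\phi:\mathbb M\to\mathbb M$ is *isometry-equivariant* if $\phi(\theta\mu)=\theta\phi(\mu)$ for every $\mu\in\mathbb M$ and every isometry $\theta$ of $\mathbb R^d$. This paper gives a new proof of the main theorem of [6].

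**Theorem 1** (Holroyd, Lyons and Soo). *Let $d\ge1$ and $\lambda>\lambda'>0$, and let $X$ be a Poisson process of intensity $\lambda$ on $\mathbb R^d$. There is an isometry-equivariant map $\phi:\mathbb M\to\mathbb M$, with $\phi(\mu)\subset\mu$ for every $\mu$, such that $\phi(X)$ is a Poisson process of intensity $\lambda'$ and $X\setminus\phi(X)$ is a Poisson process of intensity $\lambda-\lambda'$.*

Thus no coins are needed to color $X$ red and blue so that each color class is Poisson. The first result of this kind is due to Ball [2], who treated $d=1$, translations, and one of the two colors. Evans [4] showed that the isometries cannot be replaced by a larger group of volume-preserving affine maps.

The map of [6] is also strongly finitary [6, Theorem 4], and the shorter proof retains this property. Let $B(x,r)$ denote the open ball with center $x$ and radius $r$.

**Theorem 2.** *The map in Theorem 1 can be chosen so that, for some measurable $\mathbb M'\subset\mathbb M$ with $\mathbb P(X\in\mathbb M')=1$, the following holds. For each $\mu\in\mathbb M'$ there is $r<\infty$ such that $\phi(\nu)$ and $\phi(\mu)$ agree on $B(0,1)$ whenever $\nu\in\mathbb M'$ agrees with $\mu$ on $B(0,r)$.*

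Several later papers build on [6]. Angel, Holroyd and Soo [1] determined when deterministic thinning is possible in finite volume. Gurel-Gurevich and Peled [5] showed that a Poisson process can be thickened deterministically, but not equivariantly. Soo and Wilkens [8] used the selection rules of [6] to construct finitary isomorphisms between Poisson processes. Wilkens [9] extended the splitting theorem to a class of locally compact groups. Our detailed comparison below is with [6] only, and we make no claim of priority over the constructions in [9].

## 2. Remarks about the proof

Throughout, $X$ is as in Theorem 1, $\mathcal L$ is Lebesgue measure, and
$$\lambda_1:=\lambda',\qquad \lambda_2:=\lambda-\lambda'.$$
Color 1 is red and color 2 is blue. We use three elementary facts; see [7] for the first two.

**(F1)** The restrictions of a homogeneous Poisson process to disjoint sets are independent. Given the number of points in a set of finite positive volume, those points are independent and uniform in the set.

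**(F2)** If the points of a Poisson process of intensity $a+b$ are independently colored red with probability $a/(a+b)$ and blue otherwise, then the color classes are independent Poisson processes of intensities $a$ and $b$.

**(F3)** There are measurable $g_0,g_1,\ldots:[0,1]\to[0,1]$ such that $g_0(V),g_1(V),\ldots$ are i.i.d. uniform whenever $V$ is uniform on $[0,1]$. (Deal the binary digits of $V$ into infinitely many infinite piles.)

**Measurability.** The points of a configuration can be listed measurably, by norm and then lexicographically. Statements about the law of a family indexed by random points refer to this listing. Our maps do not depend on the listing, but their measurability is routine from it.

**The flip.** Let
$$C:=\{z\in\mathbb R^d:1\le\|z\|\le2\}.$$
Conjugating $\phi$ by a dilation preserves isometry-equivariance and multiplies all the intensities by a common factor. We may therefore assume that $\mathcal L(C)=1/\lambda_1+1/\lambda_2$. Cut $C$ along a sphere about the origin into an inner shell $C_1$ and an outer shell $C_2$ with
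$$\mathcal L(C_1)=1/\lambda_1,\qquad \mathcal L(C_2)=1/\lambda_2. \tag{1}$$

A subset of $C$ has *type* $0$ if it is empty, and *type* $i\in\{1,2\}$ if it consists of a single point lying in $C_i$. Larger subsets have no type. Given a red set $P_1\subset C$ and a blue set $P_2\subset C$, finite and disjoint, define their *flip* by
$$
(P_1^*,P_2^*):=\begin{cases}(P_2,P_1)&\text{if the types of }(P_1,P_2)\text{ are }(1,0),\ (2,1)\text{ or }(0,2),\\ (P_1,P_2)&\text{otherwise.}\end{cases}
$$

**Proposition 3** (Flipping).

(a) *If $P_1,P_2$ are independent Poisson processes on $C$ of intensities $\lambda_1,\lambda_2$, then $P_i^*\overset{d}{=}P_i$ for $i=1,2$.*

(b) *If $P_1\cup P_2$ has type $i\in\{1,2\}$, then $P_i^*=\varnothing$.*

**Outline of the proof.** We select disjoint translates of $C$, called cells, without looking inside them. If $X$ is colored independently and each cell is then flipped, both color classes remain Poisson. Now a lone point in the inner part of a cell is always blue, so its position has no effect on the red process. Likewise, the position of a lone point in the outer part has no effect on the blue process. We replace each coin toss by the sum modulo 1 of two uniform variables, one drawn from a position of each kind. Neither color class changes in law.

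This overall plan comes from [6], which in turn credits a key idea to Ball [2]. In particular, we take from [6] the two kinds of source and their addition modulo 1, the use of empty and densely filled shells to keep cells apart, and the distribution of randomness by proximity and rank. The proof there occupies Sections 4–9. Three changes remove most of that work.

1. The coupling in [6, Proposition 8] is built from three successive perturbations of a joint law of point counts, valid for large means, and is then lifted to point sets. The flip replaces all of this. It has the cyclic form of one such perturbation, but acts on locations, so that (1) balances it exactly. Since it is applied to an ordinary independent coloring, the cells need no randomization of their own.
2. Our cells are centered at points of $X$. This removes the pre-seeds, their equivalence classes and enclosing balls, and the tags used to break ties [6, Sections 6 and 9].
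3. The conditional law of the cells is found by an involution of a finite set, in place of the discretization in [6, Proposition 16 and Lemmas 17 and 18].

**Organization of the paper.** Section 3 proves Proposition 3. Section 4 states the properties of the cells and derives a randomized splitting; the cells are constructed in Section 5. Section 6 states what is needed to remove the randomization, Section 7 deduces Theorem 1, and Section 8 supplies the required labels. Theorem 2 is proved in Section 9, and Section 10 poses a question.

## 3. Proof of Proposition 3

Let $E$ be the event that the types of $(P_1,P_2)$ are $(1,0)$, $(2,1)$ or $(0,2)$. The probabilities of these three cases are $e^{-\lambda\mathcal L(C)}$ times
$$\lambda_1\mathcal L(C_1),\qquad \lambda_1\mathcal L(C_2)\cdot\lambda_2\mathcal L(C_1),\qquad \lambda_2\mathcal L(C_2),$$
respectively. By (1), all three numbers equal $1$. So, given $E$, each of $P_1$ and $P_2$ has its type uniformly distributed on $\{0,1,2\}$. Given the two types, a set of type $i\ne0$ is a uniform point of $C_i$, by (F1). Hence $P_1$ and $P_2$ have the same conditional law given $E$, and exchanging them on $E$ changes the law of neither. This proves (a).

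For (b), a lone point in $C_1$ gives the types $(1,0)$ if it is red and $(0,1)$ if it is blue. Only the first pair is exchanged, so the point ends up blue. A lone point in $C_2$ gives $(2,0)$ or $(0,2)$. Only the second pair is exchanged, so the point ends up red. ∎

## 4. Markers and cells

The cells will be the sets $m+C$, where $m$ runs over a set $M(\mu)$ of *markers*. We write their union as
$$G(\mu):=\bigcup_{m\in M(\mu)}(m+C).$$

**Proposition 4** (Markers). *There is an isometry-equivariant map $M:\mathbb M\to\mathbb M$, with $M(\mu)\subset\mu$, that has the following properties.*

(a) *For every $\mu$, distinct points of $M(\mu)$ are more than $13$ apart. In particular, the cells are disjoint.*

(b) *If $\mu,\nu\in\mathbb M$ agree outside $G(\mu)$, then $M(\nu)=M(\mu)$.*

(c) *Almost surely, $M(X)$ is infinite.*

The construction is given in Section 5. Put $Y:=X\setminus G(X)$. By (b), $M(Y)=M(X)$, so $Y$ determines the cells.

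**Proposition 5** (Contents of the cells). *Given $Y$, the restrictions of $X$ to the cells are independent Poisson processes of intensity $\lambda$.*

This is a strong Markov property of the kind known for stopping sets [10]. We prove it directly by exchanging two independent copies on a random set, a device familiar from the study of Markov random fields [3].

*Proof.* Let $X'$ be an independent copy of $X$, and set
$$\widetilde X:=Y\cup(X'\cap G(X)).$$
We first show that $\widetilde X\overset d=X$. Fix a ball $B$, and condition on
$$\omega:=X\setminus B\qquad\text{and}\qquad Z:=(X\cup X')\cap B.$$
By (F1), and (F2) with $a=b=\lambda$, the set $X\cap B$ is then uniformly distributed over the subsets of the finite set $Z$, and $X'\cap B$ is its complement in $Z$. For $A\subset Z$, define the symmetric difference
$$T(A):=A\,\triangle\,\bigl(Z\cap G(\omega\cup A)\bigr),$$
so that $\widetilde X\cap B=T(X\cap B)$. Proposition 4(b) gives $G(\omega\cup T(A))=G(\omega\cup A)$, whence $T(T(A))=A$. Thus $T$ permutes the subsets of $Z$ and preserves the uniform distribution. It follows that $\widetilde X\cap B\overset d=X\cap B$ for every ball $B$, so $\widetilde X\overset d=X$.

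Now apply $\mu\mapsto(\mu\setminus G(\mu),\,\mu\cap G(\mu))$ to both processes. Since $G(\widetilde X)=G(X)=G(Y)$ by Proposition 4(b), we obtain
$$(Y,\,X'\cap G(Y))\overset d=(Y,\,X\cap G(Y)).$$
As $X'$ is independent of $Y$ and the cells are disjoint, the result follows. ∎

Given $\mu\in\mathbb M$ and *labels* $u=(u_x)_{x\in\mu}$ in $[0,1]$, color $x$ red if $u_x<\lambda_1/\lambda$ and blue otherwise. Then apply the flip in every cell $m+C$, taking $m$ as the origin. Let $\Phi_1(\mu,u)$ and $\Phi_2(\mu,u)$ be the resulting red and blue sets. They partition $\mu$.

**Corollary 6** (Randomized splitting). *If, given $X$, the labels $U=(U_x)_{x\in X}$ are i.i.d. uniform, then $\Phi_i(X,U)$ is a Poisson process of intensity $\lambda_i$, for $i=1,2$.*

*Proof.* By (F2), color class $i$ has this law before the flips. Condition on $Y$ and the labels of its points. By Proposition 5 and (F2), the colored contents of different cells are independent, and each cell holds independent red and blue Poisson processes of intensities $\lambda_1$ and $\lambda_2$. The flips act on the cells separately, and by Proposition 3(a) they preserve the law of color class $i$ in each cell. So they preserve the conditional law of the whole color class. ∎

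## 5. Construction of the markers

Call $x\in\mu$ a *marker* of $\mu$ if

**(M1)** every point of $\mu\cap B(x,4)$ other than $x$ lies in $x+C$, and

**(M2)** $\mu$ meets $B(z,1)$ whenever $4\le\|z-x\|\le10$.

Let $M(\mu)$ be the set of markers. Condition (M2) is measurable, since it says that the maximum of $\operatorname{dist}(\cdot,\mu)$ over a compact shell is less than $1$. Both conditions involve only distances, so $M$ is isometry-equivariant. Whether a given $x\in\mathbb R^d$ is a marker depends only on the restriction of $\mu$ to
$$W_x:=B(x,11)\setminus(x+C).$$

*Proof of Proposition 4.* (a) Let $x\ne y$ be markers and put $t:=\|x-y\|$. By (M1), $t\ge1$. Suppose that $t\le13$. On the ray from $x$ through $y$, take the point $z$ whose distance from $x$ is $t+3$ if $t\le7$, and $t-3$ if $t>7$. Then $4\le\|z-x\|\le10$, so (M2) for $x$ gives a point of $\mu$ in $B(z,1)$. Since $\|z-y\|=3$, the distance from this point to $y$ lies strictly between $2$ and $4$. This contradicts (M1) for $y$.

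(b) If $x\in M(\mu)$, then $W_x$ is disjoint from $G(\mu)$ by (a), so $x\in M(\nu)$. Thus $M(\mu)\subset M(\nu)$. Suppose that $x\in M(\nu)\setminus M(\mu)$. By (a) applied to $\nu$, the point $x$ is more than $13$ from every point of $M(\mu)$. So again $W_x$ is disjoint from $G(\mu)$, which gives the contradiction $x\in M(\mu)$.

(c) Partition $D:=\{z:17/4\le\|z\|\le10\}$ into finitely many Borel sets of positive volume and diameter at most $1/2$. With positive probability, $X$ meets each of these sets, while $X\cap B(0,17/4)$ is a single point $x$ with $\|x\|<1/4$. On this event (M1) holds for $x$. So does (M2), because every $z$ with $4\le\|z-x\|\le10$ is at distance less than $1/2$ from $D$. The translates of the event by the vectors of $21\mathbb Z^d$ are independent, so almost surely infinitely many of them occur. ∎

## 6. Sources of randomness

For $i=1,2$, let $M_i(\mu)$ be the set of markers $m$ whose cell has type $i$, meaning that $(\mu-m)\cap C$ has type $i$. Let $S_i(\mu)$ be the set of points of $\mu$ in those cells. We call the points of $S_1(\mu)\cup S_2(\mu)$ *sources*, and all other points of $\mu$, including the markers, *ordinary*.

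By Proposition 3(b), a point of $S_i(\mu)$ never ends up with color $i$, whatever its label. So from now on we specify labels only at ordinary points. Deleting $S_i(\mu)$ empties the cells of type $i$. By Proposition 4(b), it leaves the markers, the other cells and the set of ordinary points as they were. Therefore
$$\Phi_i(\mu,u)=\Phi_i(\mu\setminus S_i(\mu),\,u),\qquad i=1,2. \tag{2}$$

Let $\mathbb M'$ be the set of $\mu$ such that $M_1(\mu)$ and $M_2(\mu)$ are nonempty and no point of $\mu$ is equidistant from two others. This set is measurable and invariant under isometries. Moreover $X\in\mathbb M'$ almost surely. The first requirement holds by Propositions 4(c) and 5, and the second by (F1), because hyperplanes have zero volume.

**Lemma 7** (Label function). *One can measurably assign to each $\mu\in\mathbb M'$ a family $u(\mu)=(u_x(\mu))$ of labels of its ordinary points, so that:*

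(a) *$u_{\theta x}(\theta\mu)=u_x(\mu)$ for every isometry $\theta$;*

(b) *for each $i\in\{1,2\}$, the labels $u(X)$ are i.i.d. uniform given $X\setminus S_i(X)$.*

We prove the lemma in Section 8, after showing how it is used.

## 7. Proof of Theorem 1

Define
$$\phi(\mu):=\begin{cases}\Phi_1(\mu,u(\mu))&\text{if }\mu\in\mathbb M',\\ \varnothing&\text{otherwise.}\end{cases}$$
Then $\phi(\mu)\subset\mu$. The markers are equivariant, the labels and the set $\mathbb M'$ are invariant, and the flip in a cell depends only on colors and distances to its marker. Hence $\phi$ is isometry-equivariant on all of $\mathbb M$.

Let $U$ be as in Corollary 6, restricted to the ordinary points, and write $X_i:=X\setminus S_i(X)$. Lemma 7(b) says that $(X_i,u(X))\overset d=(X_i,U)$. Using (2) twice,
$$\Phi_i(X,u(X))=\Phi_i(X_i,u(X))\overset d=\Phi_i(X_i,U)=\Phi_i(X,U).$$
By Corollary 6, the right side is a Poisson process of intensity $\lambda_i$. Almost surely, the left side is $\phi(X)$ for $i=1$ and $X\setminus\phi(X)$ for $i=2$. ∎

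## 8. The label function

Let $\mu\in\mathbb M'$. For $m\in M_i(\mu)$, let $s$ be the source in the cell of $m$, and put
$$v_m:=\lambda_i\,\mathcal L\{z\in C_i:\|z\|\le\|s-m\|\}.$$
By (1), if $s$ is uniform in $m+C_i$, then $v_m$ is uniform in $[0,1]$.

For an ordinary point $x$ and $i=1,2$, let $m_i(x)$ be the point of $M_i(\mu)$ nearest to $x$. Let $k_i(x)$ be the number of ordinary points that are strictly closer to $m_i(x)$ than $x$ is. Since markers are points of $\mu$ and $\mu\in\mathbb M'$, there are no ties. Thus $m_i(x)$ is well defined, and
$$x\mapsto(m_i(x),k_i(x))\quad\text{is injective.} \tag{3}$$
With $g_k$ as in (F3), define
$$u_x(\mu):=g_{k_1(x)}(v_{m_1(x)})+g_{k_2(x)}(v_{m_2(x)})\pmod 1. \tag{4}$$

*Proof of Lemma 7.* Part (a) holds because the definition uses only distances.

We prove (b) for $i=1$; the case $i=2$ is identical. Condition on $X\setminus S_1(X)$ and also on $M_1(X)$. This amounts to revealing $Y$, which cells have type 1, and the contents of all the other cells. These data determine the ordinary points, the functions $m_1,k_1,m_2,k_2$, and the second summand of (4) for every $x$.

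By Proposition 5 and (F1), the sources in the cells of type 1 are conditionally independent, each uniform in its shell $m+C_1$. So the variables $v_m$, $m\in M_1(X)$, are conditionally i.i.d. uniform. By (F3) and (3), so are the first summands of (4), as $x$ ranges over the ordinary points. Adding constants modulo 1 preserves this law. Averaging over $M_1(X)$ gives (b). ∎

This completes the proof of Theorem 1.

## 9. Proof of Theorem 2

Take $\phi$ and $\mathbb M'$ as above. Given $\mu\in\mathbb M'$, choose $n\ge5$ such that $B(0,n)$ meets both $M_1(\mu)$ and $M_2(\mu)$. Let $\nu\in\mathbb M'$ agree with $\mu$ on $B(0,5n+13)$. Whether a point $y$ belongs to $M$, $M_i$ or $S_i$ is determined by the configuration in $B(y,13)$. So within $B(0,5n)$ these sets, and the set of ordinary points, are the same for $\mu$ and $\nu$.

Let $x\in B(0,5)$ be ordinary. Then $\|x-m_i(x)\|<2n$, so $m_i(x)$ lies in $B(0,3n)$, while its cell and the points counted by $k_i(x)$ lie in $B(0,5n)$. Hence $u_x(\mu)=u_x(\nu)$. Every cell that meets $B(0,1)$ is contained in $B(0,5)$. The points of $B(0,1)$ therefore receive the same final colors under $\mu$ and $\nu$. ∎

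## 10. An open problem

The radius in Theorem 2 is unbounded for our map, because the nearest sources may be far away. For thinning without isometry-equivariance, a fixed radius suffices [1, Remark 2]. We do not know whether the same holds here.

**Question 1.** Can the map in Theorem 1 be chosen so that the color of each point $x$ is determined by $X\cap B(x,r)$, for a constant $r=r(d,\lambda,\lambda')$?
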